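\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title[Manifolds with spherical corank at most one]
{Manifolds with spherical corank at most one\\ as space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete Riemannian manifold $M^n$ of spherical rank at
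least $n-2>0$ is locally isometric to a round sphere or a complex
projective space, as conjectured by Schmidt, Shankar and Spatzier. No
curvature bound is needed. Along the way we prove that a complete almost
isotropic manifold of finite volume and dimension at least five is a real
or complex space form, or else has conullity at most two.
\end{abstract}
\maketitle

The Jacobi operator of a unit vector $v$ tangent to a connected Riemannian
manifold $M^n$ is the endomorphism $J_v=R(\,\cdot\,,v)v$ of $v^\perp$. One
says that $M^n$ has {\it spherical rank at least $k$} if every unit speed
geodesic $\gamma$ carries $k$ orthonormal parallel normal fields $E$ with
$J_{\gamma'}E=E$. When $\sec\geq1$ or $\sec\leq1$, this equation just means
that $\sec(\gamma',E)=1$. The unit sphere has spherical rank $n-1$, and
$\CP^{n/2}$, normalized by $1\leq\sec\leq4$, has spherical rank $n-2$.
Euclidean and hyperbolic rank are defined in a similar way, with the
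eigenvalues $0$ and $-1$. Such fields are known to force rigidity in
several situations:

\begin{itemize}[leftmargin=0.6cm]
\item A compact manifold with $\sec\leq0$ and higher Euclidean rank is
locally reducible or locally symmetric (\cite{ba,bus}), and one with
$\sec\leq-1$ and higher hyperbolic rank is locally symmetric (\cite{ha});

\item A complete manifold with $\sec\leq1$ and positive spherical rank is
locally isometric to a compact rank one symmetric space (\cite{ssw});

\item In dimension three the curvature bounds can be dropped. See
\cite{bs} for Euclidean rank, and \cite{li} for spherical rank and, in
finite volume, for hyperbolic rank.
\end{itemize}

\medskip

Less is known under the lower bound $\sec\geq1$. Schmidt, Shankar and
Spatzier conjectured in \cite{sss1} that a complete manifold with
$\sec\geq1$ and spherical rank at least $n-2>0$ is locally isometric to one
of the two examples above. They proved this when $n$ is odd, for metrics on
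spheres when $n\neq6$, for K\"ahler metrics, and for metrics that satisfy
the Raki\'c duality principle. To our knowledge, the conjecture has
remained open in each even dimension. Our first result settles it, and
shows that the curvature bound is superfluous.

\begin{main}\label{mA}
Let $M^n$, $n\geq3$, be a complete Riemannian manifold of spherical rank at
least $n-2$. Then its universal cover is isometric to the unit sphere, or
to $\CP^{n/2}$ with the Fubini--Study metric of curvature $1\leq\sec\leq4$.
\end{main}

This is a global statement: it fails for incomplete metrics, and even for
compact orbifolds; see Example 1 in Section \ref{examples}.

\medskip

For $n\geq4$ we will not use that the fields are parallel. Following
\cite{sss2}, call $M^n$ {\it almost isotropic} if for each $p\in M$ there
is a number $\kappa(p)$ such that
$$
\rank\,(J_v-\kappa(p)I)\leq1\quad\text{for all unit vectors }v\in T_pM.
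$$
Real and complex space forms are almost isotropic. So are, with $\kappa=0$,
the manifolds of {\it conullity at most two}, whose curvature tensor has a
kernel of codimension at most two at each point. Almost isotropic K\"ahler
manifolds were classified in \cite{sss2}, and other special cases appear in
\cite{tv} and \cite{ch}. Our second result needs no additional structure.

\begin{main}\label{mB}
Let $M^n$, $n\geq4$, be a complete almost isotropic manifold. If $n=4$,
assume that $\kappa$ is constant. Then $\kappa$ is constant, and the
following hold.
\begin{enumerate}[label=\alph*)]
\item If $\kappa>0$, then $M^n$ has constant curvature $\kappa$, or is
locally isometric to a complex projective space with
$\kappa\leq\sec\leq4\kappa$.
\item If $\kappa<0$ and $M^n$ has finite volume, then it has constant
curvature $\kappa$, or is locally isometric to a complex hyperbolic space
with $4\kappa\leq\sec\leq\kappa$.
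\item If $\kappa=0$ and $M^n$ has finite volume, then it has conullity at
most two.
\end{enumerate}
\end{main}

The manifolds in $(c)$ are described by a theorem of Florit and Ziller
\cite{fz}: each component of their set of nonflat points is isometric to a
quotient of a product $L^2\times\R^{n-2}$. Parts $(b)$ and $(c)$ are false
in infinite volume, and parts $(a)$ and $(b)$ are false for $n=3$; see
Examples 2 and 3.

\medskip

The method also comes from \cite{fz}. There, the splitting tensor of the
nullity foliation is a $2\times2$ matrix that solves $C'=C^2$ along the
geodesics of the leaves. Completeness excludes nonzero real eigenvalues,
and the recurrence due to finite volume excludes the complex ones. An
almost isotropic manifold has in general no such foliation. Our main
observation is that, when it is absent, the second Bianchi identity
provides instead a $2\times2$ matrix that solves
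$$
C'=C^2+\kappa I
$$
along {\it every} geodesic. For $\kappa\leq0$ one can then argue by
recurrence. For $\kappa>0$ the complete solutions are periodic, and we use
them to exhibit a circle of geodesics that refocus at a single point. The
smoothness of $M^n$ at that point forces $C$ to be constant.

\medskip

Our arguments do not cover smaller ranks, and we leave the following open.

\begin{question*}
Is a complete manifold with $\sec\geq1$ and positive spherical rank locally
symmetric? Is $\kappa$ constant on every compact almost isotropic
$4$-manifold?
\end{question*}

Section \ref{examples} contains examples that explain the hypotheses. In
Section \ref{schur} we write down the curvature tensor in terms of a skew
endomorphism $A$ and show that $\kappa$ is constant. The Riccati equation
is derived in Section \ref{four}, and Theorems \ref{mA} and \ref{mB} are
proved in Section \ref{proofs}.

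\section{Examples}\label{examples}

Let $K$ be a nowhere vanishing Killing field on an $(n+1)$-dimensional
space form of curvature $\kappa$. By O'Neill's formula \cite{on}, the
sectional curvature of a local orbit space is
$$
\sec(X,Y)=\kappa+3\la AX,Y\ra^2,\qquad
\la AX,Y\ra=\la\nabla_XK,Y\ra/|K|,
$$
for orthonormal horizontal vectors $X,Y$. Such an orbit space is therefore
almost isotropic. The first two examples are of this kind.

\medskip

{\bf 1.} {\it Weighted projective spaces.}
On $\Sph^{2m+1}\subset\C^{m+1}$, $m\geq2$, take
$K(z)=i(\lambda_0z_0,\dots,\lambda_mz_m)$ with positive integers
$\lambda_j$. The quotient is a compact orbifold of dimension $n=2m$ with
$\sec\geq1$. Consider the horizontal great circle through $x$ with velocity
$v$. A constant unit vector orthogonal to $x,v,K(x),K(v)$ is parallel and
horizontal along it, and projects to a parallel field making curvature $1$
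with the projected geodesic. So the spherical rank is at least $n-2$. At
the $j$-th coordinate vector, the eigenvalues of $A$ are
$\pm i\lambda_k/\lambda_j$, $k\neq j$. Hence the scalar curvature is not
constant unless all the weights agree.

\medskip

{\bf 2.} {\it Complete examples of infinite volume.}
On $\C^m\times\R$, $m\geq2$, the field $K(z,t)=(iz,1)$ generates a free and
proper action. The quotient is complete and almost isotropic with
$\kappa=0$. At the image of the axis $A$ is invertible, so there the
curvature tensor has no kernel. A screw motion of the hyperbolic space of
dimension $2m+1$ gives in the same way a complete example with $\kappa=-1$
and nonconstant curvature $\sec\geq-1$.

\medskip

{\bf 3.} {\it Dimension three.}
A $3$-manifold is almost isotropic if and only if its Ricci tensor has a
multiple eigenvalue at each point. The Berger spheres are examples with
constant $\kappa>0$, and the compact quotients of Sol are examples with
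constant $\kappa<0$; see \cite{sw}.

\medskip

{\bf 4.} {\it Dimension four.}
The generalized complex space forms constructed in \cite{ol} show that, at
least locally, $\kappa$ need not be constant when $n=4$.

\section{A Schur lemma}\label{schur}

We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and
identify bivectors with skew endomorphisms by
$(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. For a skew endomorphism $A$ we
write $\omega(X,Y)=\la AX,Y\ra$ and define the algebraic curvature tensors
$$
R_1(X,Y)=X\wedge Y,\qquad R_A(X,Y)=AX\wedge AY-2\omega(X,Y)A.
$$
Notice that $R_A(w,v)v=3\la w,Av\ra Av$.

From now on, $M^n$ is almost isotropic, and either $n\geq5$, or
$n\in\{3,4\}$ and $\kappa$ is constant. Set
$$
V=\{p\in M:R\neq\kappa R_1\text{ at }p\}.
$$
The algebraic part of the next lemma is known from \cite{sss2}. We include
a short proof.

\begin{lem}\label{form}
The function $\kappa$ is locally Lipschitz on $M^n$ and smooth on the open
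set $V$. Near each point of $V$ there are a sign $\tau=\pm1$ and a smooth
field of skew endomorphisms $A$ such that
\begin{equation}\label{R}
R=\kappa R_1+\tau R_A.
\end{equation}
Both $\tau$ and $\pm A$ are uniquely determined.
\end{lem}

\begin{proof}
For the first assertion we may assume that $n\geq5$. If $v$ is a local unit
vector field, then $\kappa$ is the second smallest eigenvalue of $J_v$,
counted with multiplicity, and hence is locally Lipschitz. Near a point of
$V$ we can choose $v$ so that $J_v$ has a simple eigenvalue $\lambda$. Then
$\lambda$ is smooth, and so is $\kappa=(\tr J_v-\lambda)/(n-2)$.

Fix $p\in V$. In an orthonormal basis of $T_pM$, the operator
$Q(v)=(R-\kappa R_1)(\,\cdot\,,v)v$ is a nonzero symmetric matrix of
quadratic forms in $v$, and all its $2\times2$ minors vanish. By unique
factorization, $Q=qPP^t$, where $q$ is a polynomial and $P$ is a vector of
polynomials without common factor. The nonzero entries of $P$ are
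homogeneous of a common degree $d$, and $\deg q+2d=2$. From $Q(v)v=0$ we
get $\la P(v),v\ra=0$, which rules out $d=0$. Thus $q$ is constant and $P$
is linear and skew. After rescaling, $Q(v)=3\tau\la\,\cdot\,,Av\ra Av$.
This gives \eqref{R} at $p$, because a curvature tensor is determined by
its Jacobi operators.

The tensor $R-\kappa R_1$ determines the polynomial $\tau\omega(X,Y)^2$,
and hence $\tau$ and $\pm\omega$. On nonzero $2$-forms, the map that sends
$\omega$ to the polynomial $\omega(X,Y)^2$ is an immersion, since a product
of nonzero polynomials is nonzero. Being homogeneous, it induces an
embedding of $(\Lambda^2\setminus\{0\})/\pm1$. So $\omega$ can locally be
chosen smooth.
\end{proof}

We put $A=0$ outside $V$. Since $\Scal=n(n-1)\kappa+3\tau|A|^2$, the
function $|A|$ is continuous on $M^n$. It follows that the $4$-form
$\Omega=\omega\wedge\omega$, which does not depend on the sign of $A$, is
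also continuous on $M^n$.

In terms of $\omega$, equation \eqref{R} reads
$$
\la R(X,Y)Q,P\ra=\kappa\la X\wedge Y,P\wedge Q\ra
+3\tau\,\omega(X,Y)\omega(P,Q)-\tfrac\tau2\,\Omega(X,Y,P,Q),
$$
where $\la X\wedge Y,P\wedge Q\ra=\la X,P\ra\la Y,Q\ra-\la X,Q\ra\la Y,P\ra$.
We will only need the second Bianchi identity for vectors that lie in a
subspace of dimension three. On such a subspace every covariant derivative
$\nabla_X\Omega$ vanishes. Therefore, at points of $V$ and for
$P,Q\in\operatorname{span}\{X,Y,Z\}$,
\begin{multline}\label{bianchi}
d\omega(X,Y,Z)\,\omega(P,Q)+\cyc\omega(Y,Z)(\nabla_X\omega)(P,Q)\\
=-\frac\tau3\cyc X(\kappa)\la Y\wedge Z,P\wedge Q\ra.
\end{multline}
Here the sums are cyclic in $X,Y,Z$, and
$d\omega(X,Y,Z)=\cyc(\nabla_X\omega)(Y,Z)$.

\begin{prop}\label{const}
If $n\geq5$, then $\kappa$ is constant.
\end{prop}

\begin{proof}
Let $X$ be a unit vector at a point of $V$. Choose a unit vector $Y$
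orthogonal to $X,AX$, and then a unit vector $Z$ orthogonal to $X,Y,AX,AY$.
Since $\omega$ vanishes on the span of $X,Y,Z$, equation \eqref{bianchi}
with $(P,Q)=(Y,Z)$ gives $X(\kappa)=0$.

Let $s=\Scal/(n(n-1))$. Both $R-sR_1$ and $\kappa-s$ vanish on
$M\setminus V$, and the derivative of a locally Lipschitz function is zero
almost everywhere on its zero set. So at almost every point of
$M\setminus V$ we have $d\kappa=ds$ and $\nabla R=ds\otimes R_1$. At such a
point the second Bianchi identity gives $ds=0$. Hence the locally Lipschitz
function $\kappa$ satisfies $d\kappa=0$ almost everywhere.
\end{proof}

\section{The set where $A$ has rank at least four}\label{four}

We can now assume that $\kappa$ is constant. In this section we study the
open set
$$
U=\{p\in M:\rank A_p\geq4\}=\{p\in M:\Omega_p\neq0\}.
$$
The first step is to show that on $U$ the derivative of $A$ is governed by
a single vector field.

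\begin{prop}\label{system}
There is a smooth vector field $\xi$ on $U$, independent of the sign of
$A$, such that
\begin{align}
\nabla_XA&=-\la\xi,X\ra A+\xi\wedge AX,\label{dA}\\
\nabla_X\xi&=-\la\xi,X\ra\xi-\kappa X-\tau A^2X.\label{dxi}
\end{align}
\end{prop}

\begin{proof}
Fix $p\in U$ and $v\in T_pM$ with $Av\neq0$, and let $H_v=(Av)^\perp$. For
$Y,Z\in H_v$, equation \eqref{bianchi} with $X=v$ becomes
$$
d\omega(v,Y,Z)\,\omega(P,Q)+\omega(Y,Z)(\nabla_v\omega)(P,Q)=0.
$$
We apply this to $(P,Q)=(v,Y)$ and to $(P,Q)=(Y,Z)$. Since $\omega$ has
rank at least four, its restriction to the hyperplane $H_v$ is nonzero. So
the polynomial factor $\omega(Y,Z)$ can be cancelled, and we obtain
\begin{equation}\label{two}
(\nabla_v\omega)(v,Y)=0,\qquad d\omega(v,Y,Z)+(\nabla_v\omega)(Y,Z)=0
\end{equation}
for all $Y,Z\in H_v$.

By the first equation, the quadratic map $F(v)=(\nabla_vA)v$ satisfies
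$F_i(v)(Av)_j=F_j(v)(Av)_i$ for all $i,j$. Choose $i,j$ so that the linear
forms $(Av)_i$ and $(Av)_j$ are independent. Then $(Av)_i$ divides $F_i$,
and it follows that
$$
(\nabla_vA)v=-2\alpha(v)Av
$$
for a unique linear form $\alpha=\la\xi,\cdot\,\ra$. This form does not
change with the sign of $A$. It is smooth, as one sees by evaluating on a
local frame of vectors outside $\ker A$.

Now consider
$$
\psi(X,Y,Z)=(\nabla_X\omega)(Y,Z)+\alpha(X)\omega(Y,Z)
-\alpha(Y)\omega(Z,X)-\alpha(Z)\omega(X,Y).
$$
Equation \eqref{dA} says that $\psi=0$. The tensor $\psi$ is skew in $Y,Z$
and satisfies $\psi(v,v,Z)=0$, so it is a $3$-form. Its cyclic sum gives
$d\omega=3\psi+\alpha\wedge\omega$. The second equation in \eqref{two} thus
becomes
$$
4\,\psi(v,Y,Z)=0\quad\text{for all }Y,Z\in H_v.
$$
Let $L\subset T_pM$ be a $4$-dimensional subspace on which $\omega$ is
nondegenerate. On $L$ we can write $\psi=\eta\wedge\omega$ for a $1$-form
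$\eta$. Given $0\neq v\in L$, there are $Y,Z\in L\cap H_v$ with
$\omega(Y,Z)\neq0$, and $0=\psi(v,Y,Z)=\eta(v)\omega(Y,Z)$. Hence
$\psi|_L=0$. Such subspaces are dense in the Grassmannian because
$\Omega_p\neq0$. This proves \eqref{dA}.

\smallskip

To prove \eqref{dxi}, differentiate \eqref{dA}:
$$
\nabla^2_{X,Y}A=-\la\nabla_X\xi,Y\ra A-\alpha(Y)\nabla_XA
+\nabla_X\xi\wedge AY+\xi\wedge(\nabla_XA)Y.
$$
By \eqref{dA}, the last term is symmetric in $X,Y$. Writing
$BX=\nabla_X\xi+\alpha(X)\xi$, we get
$$
\nabla^2_{X,Y}A-\nabla^2_{Y,X}A=BX\wedge AY+AX\wedge BY-d\alpha(X,Y)A.
$$
The left hand side equals $[R(X,Y),A]$, which by \eqref{R} is
$$
-\kappa(X\wedge AY+AX\wedge Y)-\tau(A^2X\wedge AY+AX\wedge A^2Y).
$$
Therefore $G=B+\kappa I+\tau A^2$ satisfies
\begin{equation}\label{G}
GX\wedge AY+AX\wedge GY=d\alpha(X,Y)A,
\end{equation}
and we have to show that $G=0$.

Regard \eqref{G} as an identity of bivectors. Its exterior product with
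$AX\wedge AY$ gives $d\alpha(X,Y)\,A\wedge AX\wedge AY=0$. The bivector $A$
is a sum of terms of the form $AX\wedge AY$, and $A\wedge A\neq0$. So the
polynomial $A\wedge AX\wedge AY$ is not identically zero, and $d\alpha=0$.
The exterior product of \eqref{G} with $AX$ now gives
$AX\wedge GX\wedge AY=0$ for all $Y$. As $\rank A>2$, we conclude that
$GX=c(X)AX$ whenever $AX\neq0$. By \eqref{G}, $c(X)+c(Y)=0$ if $AX$ and
$AY$ are independent. Applying this to three vectors with independent
images yields $c(X)=0$. Thus $G$ vanishes outside $\ker A$, and hence
everywhere.
\end{proof}

Let $\gamma$ be a unit speed geodesic in $U$. Choose $A$ continuously along
$\gamma$ and set
$$
a=\la\xi,\gamma'\ra,\qquad W=A\gamma',\qquad b=|W|.
$$
From \eqref{dA} and \eqref{dxi} we obtain
\begin{equation}\label{ab}
W'=-2aW,\qquad b'=-2ab,\qquad a'=-a^2-\kappa+\tau b^2.
\end{equation}
The last two equations are the Riccati equation mentioned in the
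introduction:
\begin{equation}\label{ric}
C'=C^2+\kappa I,\qquad\text{where}\quad
C=-\begin{pmatrix}a&-\tau b\\ b&a\end{pmatrix}.
\end{equation}
To integrate it, let $u(t)=\exp\big(2\int_0^ta\big)$. By \eqref{ab}, the
function $e=u(a^2+\kappa+\tau b^2)$ is constant, and
$u''=2u(a^2-\kappa+\tau b^2)$. Hence
\begin{equation}\label{u}
b=b(0)/u,\qquad u''+4\kappa u=2e.
\end{equation}

The next result plays the role that the completeness of the leaves has for
a nullity foliation.

\begin{prop}\label{all}
If $M^n$ is complete and $U\neq\emptyset$, then $U=M^n$.
\end{prop}

\begin{proof}
Let $\gamma\colon[0,t_1]\to M$ be a unit speed geodesic with
$\gamma([0,t_1))\subset U$. It is enough to show that $\gamma(t_1)\in U$,
and for this that $|\Omega|$ is bounded away from zero on $[0,t_1)$. Recall
that $|A|$, and hence $b$, is bounded on this interval.

Suppose first that $b(0)=0$. Then $W\equiv0$ by \eqref{ab}, and \eqref{dA}
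gives $A'=-aA$. So $u\,\Omega$ is parallel along $\gamma$. Since $u$ is
bounded by \eqref{u}, the claim follows.

Suppose now that $b(0)>0$. By \eqref{u}, the function $u$ is bounded away
from zero and $u'$ is bounded. So $a=u'/(2u)$ is bounded. Equation
\eqref{dxi} reads $\xi'=-a\xi-\kappa\gamma'-\tau AW$, and therefore $\xi$
is bounded as well. Finally, \eqref{dA} says that
$\omega'=-a\omega-\alpha\wedge\iota_{\gamma'}\omega$, whence
$$
\Omega'=-2a\,\Omega-\alpha\wedge\iota_{\gamma'}\Omega.
$$
This is a homogeneous linear equation with bounded coefficients, and
$\Omega(0)\neq0$. The claim follows from Gronwall's inequality.
\end{proof}

\section{Almost isotropic manifolds as space forms}\label{proofs}

Throughout this section $M^n$ is complete, and we rescale the metric so
that $\kappa\in\{-1,0,1\}$. By Proposition \ref{all}, either $U=M^n$ or
$U=\emptyset$.

We begin with the case $U=M^n$, where the goal is to show that $\xi=0$.
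Indeed, \eqref{dA} and \eqref{dxi} then give $\nabla A=0$ and
$\tau A^2=-\kappa I$. Since $A$ is skew and nonzero, this forces
$\kappa=\tau$ and $A^2=-I$. So $A$ is locally a K\"ahler structure and
$R=\kappa(R_1+R_A)$. In other words,
\begin{equation}\label{goal}
\parbox{0.8\textwidth}{if $U=M^n$ and $\xi=0$, then $\kappa\neq0$ and
$M^n$ is locally isometric to a complex space form of holomorphic
curvature $4\kappa$.}
\end{equation}

\begin{prop}\label{neg}
If $U=M^n$, $\kappa\leq0$ and $M^n$ has finite volume, then $\xi=0$.
\end{prop}

\begin{proof}
The unit tangent bundle has finite Liouville measure, and the continuous
function $v\mapsto|Av|$ is positive almost everywhere on it. By the
Poincar\'e recurrence theorem, for almost every unit vector $v$ the
function $b$ along the geodesic with $\gamma'(0)=v$ is positive and tends
to zero neither as $t\to+\infty$ nor as $t\to-\infty$. By \eqref{u}, the
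positive function $u$ does not tend to infinity in either direction. But
$u$ is a polynomial if $\kappa=0$, and a linear combination of
$1,e^{2t},e^{-2t}$ if $\kappa=-1$. Hence it is constant, and
$\la\xi,v\ra=u'(0)/2=0$.
\end{proof}

For $\kappa=1$ the function $u$ is periodic and recurrence says nothing.
The following argument is the one that distinguishes $\CP^{n/2}$ from the
orbifolds of Example 1.

\begin{prop}\label{pos}
If $U=M^n$ and $\kappa=1$, then $\xi=0$.
\end{prop}

\begin{proof}
The equation $z'=-z^2-1$ has no real solution defined on all of $\R$. By
\eqref{ab}, $a+b$ would be one if $\tau=-1$, and $a$ would be one along any
geodesic with $b(0)=0$. Therefore $\tau=1$ and $A$ is everywhere
invertible. Along each geodesic, $z=a+ib$ solves $z'=-z^2-1$.

In particular $\sec\geq1$. Passing to the universal cover, we may assume
that $M^n$ is compact and simply connected. Then $A$ can be chosen
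globally. Moreover, $\nabla\xi$ is symmetric by \eqref{dxi}, so $\xi$ is
the gradient of a function $h$. Let $p$ be a minimum point of $h$. Then
$\xi_p=0$, and the Hessian of $h$ at $p$ is $-I-A_p^2\geq0$. Thus every
eigenvalue of $A_p^2$ is of the form $-\mu^2$ with $\mu\geq1$. We claim
that $\mu=1$.

Take a unit vector $v$ with $A_p^2v=-\mu^2v$, and consider the circle of
geodesics
$$
\gamma_\theta(t)=\exp_p(tv_\theta),\qquad
v_\theta=\cos\theta\,v+\mu^{-1}\sin\theta\,A_pv.
$$
Along each of them $z(0)=i\mu$, so that
$$
z=y'/y,\qquad\text{where}\quad y(t)=\cos t+i\mu\sin t.
$$
By \eqref{ab} the unit field $E=W/b$ is parallel, and by \eqref{R} it
satisfies $J_{\gamma_\theta'}E=(1+3b^2)E$. Furthermore,
$E(0)=A_pv_\theta/\mu=\partial_\theta v_\theta$. Hence the Jacobi field
$\partial_\theta\gamma_\theta$ equals $jE$, where
$$
j''+(1+3b^2)j=0,\qquad j(0)=0,\quad j'(0)=1.
$$
This equation can be solved explicitly. The function $\zeta=y^2/|y|$ has
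logarithmic derivative $a+2ib$, and \eqref{ab} gives
$$
\zeta''/\zeta=(a+2ib)'+(a+2ib)^2=-1-3b^2.
$$
It follows that
$$
j(t)=\frac{\operatorname{Im}\zeta(t)}{2\mu}
=\frac{\sin t\,\cos t}{\sqrt{\cos^2t+\mu^2\sin^2t}}.
$$
At $t=\pi/2$ we have $j=0$, $j'=-1/\mu$ and $b=1/\mu$. So the point
$q=\gamma_\theta(\pi/2)$ does not depend on $\theta$, and the unit vectors
$w_\theta=\gamma_\theta'(\pi/2)\in T_qM$ satisfy
$$
\partial_\theta w_\theta=j'(\pi/2)\,E(\pi/2)=-A_qw_\theta.
$$
Since $w_{2\pi}=w_0$, the vector $w_0$ is fixed by $e^{-2\pi A_q}$. It
therefore lies in a sum of eigenspaces of $A_q^2$ with eigenvalues $-m^2$,
where the numbers $m$ are integers. None of them is zero, because $A_q$ is
invertible. We conclude that $1/\mu=|A_qw_0|\geq1$, which proves the claim.

Thus $A_p^2=-I$. Along every geodesic starting at $p$ we now have $z(0)=i$,
and hence $z\equiv i$. So $(h\circ\gamma)'=a=0$ along all these geodesics,
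and $h$ is constant.
\end{proof}

We turn to the case $U=\emptyset$. Then $A$ has rank two on $V$, and
$\Gamma=\ker A$ is the nullity distribution of $R-\kappa R_1$. This tensor
has the symmetries of a curvature tensor and satisfies the second Bianchi
identity. For such a tensor on a complete manifold, the nullity
distribution is integrable with complete totally geodesic leaves on the
open set where its dimension is minimal; see \cite{ma}. If
$V\neq\emptyset$, that set is $V$.

For $T\in\Gamma$, let $C_TX=-(\nabla_XT)_{\Gamma^\perp}$ be the splitting
tensor, an endomorphism of the plane $\Gamma^\perp$. Let $\gamma$ be a unit
speed geodesic in a leaf, $T=\gamma'$, and $S$ a parallel section of
$\Gamma$ along $\gamma$. The identity $R(X,T)S=\kappa\la T,S\ra X$ for
$X\in\Gamma^\perp$ gives the standard equation
\begin{equation}\label{split}
C_S'=C_SC_T+\kappa\la T,S\ra I;
\end{equation}
see \cite{fz} for $\kappa=0$, and \cite{fe,gg} for the general theory. Work
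in a parallel frame, and let $Y$ solve $Y'=-C_TY$ with $Y(0)=I$. Then
$Y(t)$ is invertible for all $t\in\R$, and by \eqref{split}
\begin{equation}\label{Y}
Y''+\kappa Y=0,\qquad Y(0)=I,\quad Y'(0)=-C_{T(0)}.
\end{equation}

In the next proposition, the argument for $\kappa=1$ goes back to Ferus
\cite{fe}. The one for $\kappa=-1$ adapts the volume argument of \cite{fz};
related results can be found in \cite{gg}.

\begin{prop}\label{ranktwo}
Assume that $U=\emptyset$ and $V\neq\emptyset$.
\begin{enumerate}[label=\alph*)]
\item If $\kappa=1$, then $C_T$ has no real eigenvalue for any unit vector
$T\in\Gamma$, and $n=3$.
\item If $\kappa=-1$ and $M^n$ has finite volume, then $n=3$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\kappa=1$, then $Y(t)=\cos t\,I-\sin t\,C_{T(0)}$ is invertible for all
$t$, so $C_{T(0)}$ has no real eigenvalue. In particular, it is not
symmetric. The linear map that sends $T\in\Gamma$ to the skew part of $C_T$
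is therefore injective. Its target has dimension one, so $n-2\leq1$.

Now let $\kappa=-1$. Let $N$ be the unit sphere bundle of $\Gamma$ over
$V$, with the connection metric. It has finite volume, and the geodesic
flow restricts to a complete flow $\phi_t$ on $N$. The generator of this
flow at $T\in N$ is the horizontal lift of $T$, and its divergence is
$-\tr C_T$. By \eqref{Y}, the Jacobian of $\phi_t$ at $T$ is
$$
\det Y(t)=\det(\cosh t\,I-\sinh t\,C_T)
=c_+e^{2t}+c_-e^{-2t}+\tfrac12(1-\det C_T),
$$
where $4c_\pm=1\mp\tr C_T+\det C_T$. The Jacobian is positive, so
$c_\pm\geq0$. Its integral over $N$ equals the volume of $N$ for every $t$,
and Fatou's lemma gives $c_\pm=0$ almost everywhere. By continuity,
$$
\tr C_T=0\quad\text{and}\quad\det C_T=-1\quad\text{for all }T\in N.
$$
Thus $\phi_t$ preserves volume. Moreover, $C_T^2=I$, so by \eqref{split}
the tensor $C_T$ is parallel along the geodesic tangent to $T$.

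By Poincar\'e recurrence, some geodesic $\gamma$ in a leaf returns to a
fixed compact subset of $V$ at arbitrarily large times. If $n\geq4$, there
is a parallel unit section $S$ of $\Gamma$ along $\gamma$ orthogonal to
$T=\gamma'$. Equation \eqref{split} gives $C_{S(t)}=C_{S(0)}e^{tC_T}$. Here
$C_{S(0)}$ is invertible and $1$ is an eigenvalue of $C_T$, so
$|C_{S(t)}|\to\infty$ as $t\to+\infty$. This is impossible, since the
splitting tensor is bounded on compact subsets of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mB}]
By Proposition \ref{const}, $\kappa$ is constant. Suppose that $\kappa>0$
or that the volume is finite. If $U\neq\emptyset$, then $U=M^n$ by
Proposition \ref{all}, and $\xi=0$ by Propositions \ref{neg} and \ref{pos}.
By \eqref{goal}, $\kappa\neq0$ and $M^n$ is locally a complex space form as
in $(a)$ or $(b)$. If $U=\emptyset$ and $\kappa\neq0$, then $V=\emptyset$
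by Proposition \ref{ranktwo}, and $M^n$ has constant curvature $\kappa$.
Finally, if $U=\emptyset$ and $\kappa=0$, then the kernel of $R$ contains
$\ker A$, which has codimension at most two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mA}]
The hypothesis implies that $M^n$ is almost isotropic with $\kappa=1$. For
$n\geq4$ the result follows from part $(a)$ of Theorem \ref{mB} and
completeness.

The case $n=3$ is due to Lin \cite{li}, and can be recovered as follows.
Suppose that $p\in V$. Let $T$ be a unit section of $\Gamma$ near $p$, and
let $\gamma$ be a unit speed geodesic with
$v=\gamma'(0)\in\Gamma_p^\perp$. The parallel field $E$ given by the
hypothesis is orthogonal to $\gamma'$ and, by \eqref{R}, to $A\gamma'$. So
$E(0)=\pm T$. Differentiating $\la A\gamma',E\ra=0$ and $AT=0$, we find
$$
0=\la(\nabla_vA)v,T\ra=-\la v,(\nabla_vA)T\ra=\la Av,C_Tv\ra.
$$
Since $v$ and $Av$ form an orthogonal basis of $\Gamma_p^\perp$, the vector
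$v$ is an eigenvector of $C_T$. This contradicts Proposition \ref{ranktwo}.
Hence $V=\emptyset$, and $M^3$ has constant curvature $1$.
\end{proof}

\begin{rem*}
The restriction to corank one enters through Lemma \ref{form}. For
spherical rank $n-1-c$ with $c\geq2$, one only knows that $J_v-I$ has rank
at most $c$. Extending the method would require a replacement for the
normal form \eqref{R}, and for the system in Proposition \ref{system}.
\end{rem*}

\end{document}
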